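# When Are Contracts Harder than Algorithms?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose we can solve a constrained optimization problem, but the work is to be done by agents who must be paid to do it. Is designing their contract harder than solving the problem? Recent work shows that for several constraints with good approximation schemes, it is not. We show that in general it is, and determine by how much.

For a single agent, the optimal linear contract is $\Sigma_2^p$-complete under a knapsack constraint. It is NP-complete under a bipartite conflict constraint, where best responses are minimum cuts. A guarantee that is exact for one of the two parties is achievable if and only if the underlying problem is in P.

For multiple agents, we characterize the constraints that admit a PTAS and those that admit an FPTAS. We also determine the loss of black-box reductions. A $\rho$-approximation algorithm yields contracts with ratio arbitrarily close to $(4\rho/(1+4\rho))^2$ when $\rho\ge 1/4$, and to $\rho$ otherwise, and no black-box reduction does better. For exact algorithms the ratio is $16/25$, which is tight already for bipartite conflicts under the Small Set Expansion Hypothesis.

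## 1 Introduction

We begin with an easy optimization problem and two ways of delegating it.

**Problem 1 (Tasks with conflicts).** There are $n$ tasks, where task $i$ has reward $p_i\ge0$ and cost $c_i\ge0$. A bipartite graph specifies the pairs of tasks that cannot both be performed. Find a conflict-free set $S$ maximizing $p(S)-c(S)$, where $v(S):=\sum_{i\in S}v_i$.

**Problem 2 (Delegated tasks with conflicts).** A principal collects the reward, and others bear the costs. In the *single-agent* (SA) version, she offers one agent a share $\alpha$ of the reward, and he picks his favorite conflict-free set. In the *multi-agent* (MA) version, each task belongs to a different agent, and she chooses a conflict-free team and a share for each member. She maximizes the reward that she keeps.

Problem 1 is a minimum cut computation. We will see that the SA version of Problem 2 is NP-complete, and that the MA version is hard to approximate beyond $16/25$.

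Doron-Arad, Shachnai, Shmerler and Talgam-Cohen [8] initiated the systematic comparison of such pairs of problems. For budget, budgeted matroid and budgeted matching constraints, they gave SA approximation schemes that match the algorithmic ones, losing a factor $1-\varepsilon$ for both the principal and the agent. They also gave MA schemes for budget constraints. They left open the following.

**Question.** *Which combinatorial problems become harder under contracts? For which constraints is the algorithmic guarantee preserved, and for which is a one-sided approximation possible?*

**Overview of contribution.** We answer this question for exact and one-sided SA design, and for MA approximation. Our characterizations apply to every *standard* class of constraints, meaning a downward-closed class that is closed under two elementary operations (Section 2). All the constraints of [8] are standard.

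### 1.1 Challenges

**The principal chooses one number.** NP-hardness of contract design is usually inherited from the agent's best-response problem. To show that the principal's problem is harder than the agent's, the share $\alpha$ must itself encode a witness. Exponentially many values of $\alpha$ must then be almost equally good for her. Such instances are known in the oracle model [16]. We need them to be succinct, and to arise from natural constraints.

**The team objective is not linear.** In the MA model the principal maximizes a product of two linear functions. Its maximizer need not maximize any combination of the two, so even an exact algorithm for linear objectives may miss it.

### 1.2 Our Results

Given a class $\mathcal C$ of constraints, $\mathrm{Max}(\mathcal C)$ asks for a feasible set of maximum weight. $\mathrm{Budget}(\mathcal C)$ is the same problem with one additional knapsack constraint. $\mathrm{Exact}(\mathcal C)$ asks for a feasible set of weight exactly $k$, for nonnegative integer weights written in unary.

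**Results for single-agent settings.** Exact contract design can cost one more quantifier than the underlying problem. Below, OPT is the principal's optimal utility and IC stands for incentive compatible.

**Theorem 1.** *Deciding whether $\mathrm{OPT}\ge R$ in an SA instance is*

1. *$\Sigma_2^p$-complete under a budget constraint, and hence under multi-budget, budgeted matroid and budgeted matching constraints;*
2. *$\Sigma_2^p$-complete with no constraint and a weighted coverage reward function;*
3. *NP-complete under a bipartite conflict constraint.*

Part 1 is proved for every class that can encode circuits. The extra quantifier disappears once either party accepts an approximation.

**Theorem 2.** *Let $\mathcal C$ be a standard class and fix $\varepsilon\in(0,1)$. The following are equivalent.*

- *(a) $\mathrm{Max}(\mathcal C)$ is solvable in polynomial time.*
- *(b) An IC pair with principal utility at least $(1-\varepsilon)\mathrm{OPT}$ can be found in polynomial time.*
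- *(c) An $\varepsilon$-IC pair with principal utility at least $\mathrm{OPT}$ can be found in polynomial time.*

The new implication is (a)⇒(c). The implication (a)⇒(b) follows from [15], and the converses use the reductions of [8].

**Results for multi-agent settings.** Here delegation affects approximability as well.

**Theorem 3.** *Let $\mathcal C$ be a standard class. MA contract design over $\mathcal C$ has a PTAS if and only if $\mathrm{Budget}(\mathcal C)$ has a PTAS. It has an FPTAS if and only if $\mathrm{Exact}(\mathcal C)$ is solvable in polynomial time. Both equivalences also hold for randomized algorithms and in the membership-oracle model.*

For constraints that fail these tests, we determine what an algorithm for $\mathrm{Max}(\mathcal C)$ still provides. Define

$$\varphi(\rho)=\begin{cases}\rho, & 0<\rho\le 1/4,\\[2pt] \left(\dfrac{4\rho}{1+4\rho}\right)^2, & 1/4\le\rho\le1.\end{cases}$$

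**Theorem 4.** *Fix $\rho\in(0,1]$ and $\varepsilon>0$.*

1. *For every standard class $\mathcal C$, a polynomial-time $\rho$-approximation for $\mathrm{Max}(\mathcal C)$ gives a polynomial-time $(\varphi(\rho)-\varepsilon)$-approximation for MA contract design.*
2. *No randomized black-box reduction making $2^{o(\sqrt n)}$ queries achieves ratio $\varphi(\rho)+\varepsilon$ with constant probability.*
3. *Under the Small Set Expansion Hypothesis, achieving ratio $\varphi(1)+\varepsilon=16/25+\varepsilon$ is NP-hard for bipartite conflicts.*

Thus a black-box reduction can preserve the ratio $\rho$ precisely when $\rho\le1/4$. Tables 1 and 2 illustrate the results.

| Constraint | Underlying problem | Exact contract | One-sided approximation |
|---|---|---|---|
| Bipartite conflicts | P | NP-complete | P |
| Budget | NP-complete | $\Sigma_2^p$-complete | NP-hard [8] |

*Table 1: Single-agent settings.*

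| Constraint | Underlying problem | Multi-agent contract |
|---|---|---|
| Matching | P | Randomized FPTAS; deterministic iff Exact Matching is in P |
| Matroid (oracle) | P | PTAS, no FPTAS |
| Bipartite conflicts | P | Threshold $16/25$ (hardness is conditional) |

*Table 2: Multi-agent settings.*

We do not settle whether budgeted matching has an FPTAS, which is the open entry in the table of [8].

### 1.3 Related Work

**Algorithmic contract theory.** Dütting, Ezra, Feldman and Kesselheim introduced the SA model and proved NP-hardness for submodular rewards [13]. They also introduced the MA model in the form used here, with an FPTAS for unconstrained additive rewards [14]. See [17] for recent work on unconstrained MA settings.

With demand queries, the SA problem has an FPTAS [15], while exact optimization needs exponentially many queries [16]. The latter result hides a small perturbation in an equal-revenue instance. We borrow that idea for Theorem 1.

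**Bilevel and parametric optimization.** Bilevel knapsack problems are $\Sigma_2^p$-complete [2], and Grüne and Wulf [20] lift many NP-hardness proofs to the second level of the polynomial hierarchy. Our notion of an expressive class is in the spirit of their framework. Carstensen [3] showed that parametric minimum cuts can have exponentially many breakpoints. Disser and Skutella [4] used exponentially long runs of flow algorithms to encode NP-hard problems. For contracts, the breakpoints must also be balanced in revenue.

**Budgeted maximization.** That exact algorithms yield multi-objective approximation schemes is due to Papadimitriou and Yannakakis [25], and this underlies one direction of Theorem 3. Repairing a slightly violated budget by discarding elements follows Grandoni and Zenklusen [19].

Theorem 4 is a contract analogue of two results on budgets: the ratio $\rho/(1+\rho)$ for Lagrangian relaxation [21], and the hardness of budgeted independent set in bipartite graphs [7].

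Exact Matching [24] has a randomized polynomial-time algorithm [23]. A deterministic one has been announced for bipartite graphs [9], and a deterministic subexponential one for general graphs [18].

### 1.4 Organization

Section 2 defines the model and Section 3 outlines the ideas. Sections 4 and 5 prove Theorems 1 and 2. Sections 6 and 7 prove Theorems 3 and 4. Section 8 concludes.

## 2 Preliminaries

**Constraints.** A *constraint* is a nonempty downward-closed family $\mathcal V\subseteq2^{[n]}$ with a polynomial-time membership test. For $K\in\mathcal V$ and $X\subseteq[n]\setminus K$, the corresponding *minor* is $\{T\subseteq X:T\cup K\in\mathcal V\}$. An element is *free* if it can be added to every feasible set.

A class is *standard* if taking a minor and adding a free element can both be done in polynomial time without leaving the class. Budgets, matroids, matchings and independent sets in (bipartite) graphs form standard classes, as do their budgeted versions. Numbers are rational and written in binary unless stated otherwise.

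**Single-agent setting.** For $S\in\mathcal V$ and $\alpha\in[0,1]$, the utilities of the agent and the principal are
$$u_a(S,\alpha)=\alpha p(S)-c(S),\qquad u_p(S,\alpha)=(1-\alpha)p(S).$$
Let $\Phi(\alpha)=\max_{S\in\mathcal V}u_a(S,\alpha)$. The pair $(S,\alpha)$ is *IC* if $u_a(S,\alpha)=\Phi(\alpha)$, and *$\varepsilon$-IC* if $u_a(S,\alpha)\ge(1-\varepsilon)\Phi(\alpha)$. OPT is the maximum of $u_p$ over IC pairs.

Let $S_\alpha$ be a best response to $\alpha$ with the largest reward. The function $\Phi$ is convex and piecewise linear, with right derivative $p(S_\alpha)$. A *breakpoint* is a value of $\alpha$ at which $p(S_\alpha)$ jumps. OPT is attained at $0$ or at a breakpoint.

Breakpoints have polynomial bit length. Hence deciding $\mathrm{OPT}\ge R$ is in $\Sigma_2^p$: guess a pair and compare it with all deviations. It is in NP whenever best responses are computable in polynomial time.

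**Multi-agent setting.** Agent $i$ exerts effort exactly when his share is at least $a_i:=c_i/p_i$, and agents with $p_i=0$ can be discarded. As in [8, 14], the principal's problem is to maximize
$$g(S)=\bigl(1-a(S)\bigr)\,p(S)\qquad\text{over }S\in\mathcal V.$$
We specify MA instances by $p$ and $a$.

## 3 Overview of Techniques

**Single agent.** We add an action with a huge reward, which confines the optimal share to a tiny window above $1/2$. In this window the principal's utility is essentially the slope of a parametric optimum minus the parameter. The slope is a staircase function, so her problem is to decide whether a staircase ever rises above the diagonal.

We build staircases that touch the diagonal once per truth assignment and cross it only at a witness. With a budget constraint, a circuit can compute the staircase. With bipartite conflicts we use a binary counter, in which some elements create the steps and others pass the current bits down to later levels.

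**Multiple agents.** If shares are proportional to rewards, then $g$ is a parabola in $p(S)$, and maximizing it means hitting a prescribed total. Perturbing the shares adds a budget. This gives the characterization.

For the black-box reduction, we charge a price $\mu$ per unit of share and call the given algorithm. If it returns a cheap team, we use the team as it is. If it returns an expensive team, we keep a part whose total share is about $1/2$. The lower bound hides the only good mixed team between these two options.

## 4 Exact Contracts for a Single Agent

### 4.1 From Contracts to Staircases

Give each element $e$ an integer *slope* $\sigma_e\ge0$ and an integer *intercept* $w_e$. Define the *gain*
$$G=\max\bigl\{\sigma(S)-\lambda\ :\ \lambda\ge0,\ S\text{ maximizes }\lambda\sigma(S)+w(S)\text{ over }\mathcal V\bigr\}.$$

**Lemma 5.** *Suppose that $\sigma_e\ge1$ whenever $w_e<0$. In polynomial time we can construct an SA instance on $\mathcal V$ with one added free element, and a threshold $R$, such that $G\ge1$ implies $\mathrm{OPT}\ge R$, and $G\le0$ implies $\mathrm{OPT}<R$.*

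*Proof.* Let $Z=1+\sum_e(\sigma_e+|w_e|)$, $B=20Z^2$ and $R=B/2+1/4$. Set $p_e=\sigma_e+w_e/B\ge0$ and $c_e=\sigma_e/2$. The free element $h$ has reward $B$ and cost $B/2$.

If $\alpha<1/2$, the agent omits $h$, and the principal gets at most $Z<R$.

If $\alpha\ge1/2$, put $\lambda=B(1-\frac1{2\alpha})\in[0,B/2]$. Then
$$\alpha p_e-c_e=\frac{\alpha}{B}(\lambda\sigma_e+w_e).$$
So, apart from $h$, the best responses are exactly the maximizers $S$ of $\lambda\sigma+w$, and adding $h$ does not hurt the agent. Let $y=p(S)$, so that $0\le y\le Z$ and $|y-\sigma(S)|\le1/20$. Since $1-\alpha=\frac12-\frac{\lambda}{2(B-\lambda)}$, we have
$$u_p(S\cup\{h\},\alpha)=\frac B2+\frac{y-\lambda}2-\frac{\lambda(\lambda+y)}{2(B-\lambda)}.\tag{1}$$

If $G\le0$, then (1) is always at most $B/2+1/40<R$. If $G\ge1$, take a pair attaining the gain. It has $\lambda\le Z$, so the last fraction in (1) is at most $1/19$. Then (1) is at least $B/2+19/40-1/19>R$. ∎

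### 4.2 From NP to $\Sigma_2^p$

**Definition 6.** A class is *expressive* if the following can be done in polynomial time. Given a Boolean circuit with $k$ outputs, construct a constraint $\mathcal V$ in the class, nonnegative integer weights $d$, and distinct *marked* elements $o_1,\dots,o_k$. As $S$ ranges over the $d$-maximal sets of $\mathcal V$, the vector $(\mathbf 1[o_i\in S])_{i\le k}$ must range over exactly the possible outputs of the circuit.

**Lemma 7.** *Budget constraints are expressive. So are independent sets in general graphs, with unit weights.*

*Proof.* Assume that all gates are NAND gates and that the outputs are distinct gates. A gate $v$ with inputs $v',v''$ is evaluated correctly if and only if
$$v'+v''+2v+t_v=3\quad\text{for some }t_v\in\{0,1\}.$$
Create an item for each input, each gate and each slack variable $t_v$. Assign one base-6 digit to each equation. An item's size and weight are both the number whose digits are its coefficients. The budget has all digits equal to 3. Digit sums are at most 5, so there are no carries. The maximum-weight feasible sets therefore fill the budget exactly, and are the correct evaluations of the circuit. Mark the output gates.

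For graphs, create an edge $v^0v^1$ for each input or gate $v$. For each gate, add a clique with one vertex per correct assignment to the gate and its inputs. Join each such vertex to the vertices $v^b$ that it contradicts. A maximum independent set takes one vertex from each of these edges and cliques, so it is a correct evaluation. Mark $v^1$ for each output $v$. ∎

**Proposition 8.** *For every standard expressive class, deciding $\mathrm{OPT}\ge R$ is $\Sigma_2^p$-complete.*

*Proof.* Consider a sentence $\exists x\in\{1,\dots,N\}\ \forall y\ \psi(x,y)$, where $N=2^m$ and $\psi$ is a Boolean formula. Let
$$J=\{0,2,\dots,2N\}\cup\{2x-1:\psi(x,y)\text{ is false for some }y\}.$$
The sentence is false exactly when $J=\{0,1,\dots,2N\}$. The set $J$ is the range of a polynomial-size circuit.

Extend this circuit so that, for $j\in J$, it outputs the binary digits of $2j$ and of $4N(2N+1)-2j(j+1)\ge0$. Apply Definition 6. Let $\sigma_e$ be the place value of $e$ if $e$ marks a digit of the first number, and $0$ otherwise. Define $w'_e$ in the same way for the second number. Put
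$$U=\sum_e\sigma_e,\qquad M=U^2+\sum_e w'_e+1,\qquad w=Md+w'.$$

Values $\lambda>U$ give $\sigma(S)-\lambda<0$, so assume $\lambda\le U$. Then $0\le\lambda\sigma(S)+w'(S)<M$, and every maximizer of $\lambda\sigma+w$ is $d$-maximal. A $d$-maximal set encodes some $j\in J$. It has $\sigma(S)=2j$, and its objective value is
$$2\lambda j-2j(j+1)+\text{constant}.$$
Hence the maximizers encode the elements of $J$ closest to $(\lambda-1)/2$.

If the sentence is true, some $j\ge2$ in $J$ has $j-1\notin J$. At $\lambda=2j-1$ this $j$ is a closest element, so $G\ge1$.

If the sentence is false, then $j\ge1$ can be closest only when $\lambda\ge2j$, and $j=0$ has $\sigma(S)=0$. So $G\le0$. Lemma 5 completes the reduction. ∎

*Proof of Theorem 1, parts 1 and 2.* Part 1 follows from Lemma 7 and Proposition 8, since a single budget is a special case of the other three constraints.

For part 2, use the graph of Lemma 7, with edge set $E$. Mark $v^0$ instead of $v^1$, so that minimum vertex covers encode the outputs. Define $\sigma$, $w'$ and $U$ as above. Let $M=4(U^2+\sum_ew'_e)+1$, $Z=1+U+\sum_ew'_e+M|E|$ and $B=20Z^2$. Writing $\mathrm{cov}(S)$ for the number of edges covered by $S$, set
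$$f(S)=\sigma(S)+\frac{w'(S)+M\,\mathrm{cov}(S)}B,\qquad c_e=\frac{\sigma_e}2+\frac M{4B}.$$
Add $h$ as in Lemma 5. The resulting reward is a weighted coverage function.

For $\alpha\ge1/2$, the agent maximizes
$$\lambda\sigma(S)+w'(S)+M\Bigl(\mathrm{cov}(S)-\frac{|S|}{4\alpha}\Bigr).$$
As $\frac1{4\alpha}\in[\frac14,\frac12]$, the term in parentheses is maximized exactly by the minimum vertex covers, with margin at least $1/4$. So for $\lambda\le U$ the agent picks a minimum vertex cover. The rest of Proposition 8 and Equation (1) apply unchanged, with $y=f(S)$. ∎

### 4.3 From P to NP

*Proof of Theorem 1, part 3.* Best responses are minimum cut computations, so the problem is in NP. We reduce from satisfiability. Let the formula have $m$ variables and $q$ clauses, and put $Q=4q+1$. Define $T_{m+1}=1$ and, for $i=m,\dots,1$,
$$\Delta_i=(20+2Q)T_{i+1},\qquad T_i=T_{i+1}+\Delta_i.$$
These numbers have polynomial length.

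**The elements.** Each element lies on the left or on the right. Those with positive slope also have a level and a threshold $\theta_e$.

| Element | Side | Level | Slope $\sigma_e$ | Threshold $\theta_e$ |
|---|---|---|---|---|
| signal $\ell_i$ | left | $i$ | $4T_{i+1}$ | $\Delta_i/2$ |
| signal $r_i$ | right | $i$ | $4T_{i+1}$ | $\Delta_i/2$ |
| step $s_i$ | left | $i$ | $\Delta_i-8T_{i+1}$ | $\Delta_i$ |
| probe $o$ | right | $m+1$ | $1$ | $-1$ |
| negation $\bar r_i$ | right | | $0$ | |
| clause $v_C$ | left | | $0$ | |

Level $i\le m$ has total slope $\Delta_i$, and the later levels have total slope $T_{i+1}$. Identify the literals $x_i$ and $\neg x_i$ with $r_i$ and $\bar r_i$. Let $j(e)$ be the signal of level $j$ on the side opposite to $e$. For a 0/1 vector $z$ indexed by the elements, define

$$\begin{aligned}F_\lambda(z)={}&\sum_{e:\sigma_e>0}\sigma_ez_e\Bigl(\lambda-\theta_e-\sum_{j<\mathrm{level}(e)}\Delta_jz_{j(e)}\Bigr)+\sum_iz_{\bar r_i}(Q-2Qz_{\ell_i})\\&+\sum_Cz_{v_C}\Bigl(3-4\sum_{e\in C}z_e\Bigr)-2z_o\sum_Cz_{v_C}.\end{aligned}$$

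**The graph.** Every quadratic term of $F_\lambda$ has the form $-Dz_ez_f$, with $D>0$ and with $e,f$ on opposite sides. For each such term add a path $e,e',f',f$, whose two new vertices have slope $0$ and intercept $D$. The graph is bipartite. Given $z$, the best choice of new vertices on this path earns $D(1-z_ez_f)$.

Give the original elements the intercepts dictated by the linear terms of $F_\lambda$. Optimal independent sets then correspond to maximizers of $F_\lambda$, with the same total slope. Only signals and steps have negative intercepts, so Lemma 5 applies. It remains to compute $G$.

**The counter.** Fix $\lambda\ge0$ and a maximizer $z$. An element with positive marginal contribution is on, and one with negative marginal contribution is off. Suppose that at each level $j<i$ the two signals share a value $x_j$, and that
$$\lambda_i:=\lambda-\sum_{j<i}\Delta_jx_j\ge0.$$

The marginal of the step $s_i$ is exactly $\sigma_{s_i}(\lambda_i-\Delta_i)$. The marginal of a signal of level $i$ is $4T_{i+1}(\lambda_i-\Delta_i/2)$, minus a nonnegative penalty of at most $\Delta_iT_{i+1}+2Q$. There are three cases.

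- **$\lambda_i<\Delta_i/2$.** All of level $i$ is off. Set $x_i=0$ and continue.
- **$\lambda_i\ge\Delta_i$.** Each signal has marginal at least $\Delta_iT_{i+1}-2Q>0$, so both are on. Set $x_i=1$ and continue.
- **$\Delta_i/2\le\lambda_i<\Delta_i$.** The step is off, so levels $i,\dots,m+1$ contribute slope at most $9T_{i+1}\le\lambda_i$. Each earlier level $j$ contributes at most $\Delta_jx_j$. Hence $\sigma(z)\le\lambda$.

Suppose the third case never occurs. Then the signals spell an assignment $x$. Since $Q>4q$, the element $\bar r_i$ is on exactly when $x_i=0$. Next, $v_C$ is on exactly when $x$ violates $C$. The marginal of the probe is therefore $\lambda_{m+1}+1$ minus twice the number of violated clauses. Moreover,
$$\sigma(z)-\lambda\le z_o-\lambda_{m+1}.$$

**Soundness.** Suppose the formula is unsatisfiable. Either $\lambda_{m+1}\ge1$, or the probe has negative marginal and is off. In both cases $\sigma(z)\le\lambda$, so $G\le0$.

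**Completeness.** Suppose $x$ satisfies the formula, and take $\lambda=\sum_i\Delta_ix_i$. If $x_i=0$ then $\lambda_i<T_{i+1}<\Delta_i/2$, and if $x_i=1$ then $\lambda_i\ge\Delta_i$. So the signals spell $x$, and the probe is on. Each step with $x_i=1$ has nonnegative marginal, and steps do not interact with each other. Some maximizer therefore includes all of them. Its slope is $\lambda+1$, so $G\ge1$. ∎

## 5 One-Sided Approximation

*Proof of Theorem 2.* We first show that (b) and (c) each imply (a), following [8]. Let $v$ be the weights to be maximized.

Given (b), take $p=v$ and $c=0$. Add a free element with reward $H=2(v([n])+1)/(1-\varepsilon)$ and cost $H/2$. Then $\mathrm{OPT}\ge H/2$, while IC pairs with $\alpha<1/2$ earn at most $v([n])<(1-\varepsilon)H/2$. So the returned pair has $\alpha\ge1/2$, and its set maximizes $v$.

Given (c), take $p=v$ and $c=v/2$, so that $\mathrm{OPT}=\max_Sv(S)/2$. We may assume this is positive. The returned pair has nonnegative agent utility, so $\alpha\ge1/2$. Its principal utility is at least OPT, so its set maximizes $v$.

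Now assume (a). We can compute $S_\alpha$ by deleting the elements of negative weight and breaking ties with a small multiple of $p$. Scale $p$ and $c$ to integers, and let $P=p([n])\ge1$. Breakpoints are fractions with denominator at most $P$. Choose $L=\lceil2\log_2P\rceil+1$. An interval $(l,r]$ of length $2^{-L}$ then contains at most one breakpoint, which is where the utility lines of $S_l$ and $S_r$ cross.

**(a)⇒(b).** For each power $k\le P$ of $1+\varepsilon$, use bisection to find the least $\alpha$ with $p(S_\alpha)\ge k$, if there is one. If $\mathrm{OPT}>0$, one of these IC pairs has a share no larger than the optimal share, and a reward within a factor $1+\varepsilon$ of the optimal reward.

**(a)⇒(c).** Call an interval $(l,r]$ *safe* if the pair $(S_r,l)$ is $\varepsilon$-IC. If a safe interval contains the optimal share $\alpha^*$, then
$$u_p(S_r,l)=(1-l)p(S_r)\ge(1-\alpha^*)p(S_{\alpha^*})=\mathrm{OPT}.$$
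Starting from $(0,1]$, bisect unsafe intervals down to depth $L$. Return the best of the following pairs:

- $(S_0,0)$;
- $(S_r,l)$, for each safe leaf $(l,r]$;
- $(S_\beta,\beta)$, for the breakpoint $\beta$ of each unsafe leaf.

All of these are $\varepsilon$-IC, and one of them earns at least OPT.

It remains to bound the number of unsafe intervals at each depth. Suppose that $p(S_r)\le2p(S_l)$ and $\Phi(r)\le(1+\varepsilon)\Phi(l)$. By convexity, $(r-l)p(S_l)\le\Phi(r)-\Phi(l)\le\varepsilon\Phi(l)$. Thus
$$u_a(S_r,l)=\Phi(r)-(r-l)p(S_r)\ge\Phi(l)-(r-l)p(S_l)\ge(1-\varepsilon)\Phi(l),$$
and the interval is safe.

So across an unsafe interval with $\Phi(l)>0$, either $p(S_\alpha)$ doubles or $\Phi$ grows by a factor $1+\varepsilon$. For such intervals $p(S_l)\ge1$ and $\Phi(l)\ge2^{-L}$, and both quantities are at most $P$. There are therefore $O(L/\varepsilon)$ of them at each depth. An unsafe interval with $\Phi(l)=0$ contains the last zero of $\Phi$ in its closure, so there are at most two at each depth. ∎

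## 6 Approximation Schemes for Multiple Agents

Assume the optimum is positive, since otherwise the empty team is optimal. Throughout, $S^*$ is an optimal team, $\gamma=1-a(S^*)>0$, and $i_0$ is a member of $S^*$ with the largest reward.

**Lemma 9.** *We have $a(S^*\setminus\{i_0\})\le2\gamma$. Consequently $1-a_{i_0}\le3\gamma$.*

*Proof.* Let $P=p(S^*)$ and $i\in S^*\setminus\{i_0\}$. Removing $i$ does not help, so $(\gamma+a_i)(P-p_i)\le\gamma P$. Since $P-p_i\ge P/2$, this gives $a_i\le2\gamma p_i/P$. Sum over $i$. ∎

*Proof of Theorem 3.* **From algorithms to contracts.** Guess $i_0$ and put $b=1-a_{i_0}$. Pass to the minor with $K=\{i_0\}$ and $X=\{i\ne i_0:p_i\le p_{i_0},\ a_i\le b\}$. It contains $S'=S^*\setminus\{i_0\}$. It suffices to find a set $T$ in this minor with
$$a(T)\le a(S')+\varepsilon b,\qquad p(T)\ge p(S')-\varepsilon p(S^*).\tag{2}$$
Indeed, Lemma 9 then gives $g(T\cup\{i_0\})\ge(1-3\varepsilon)(1-\varepsilon)g(S^*)$ for $\varepsilon<1/3$.

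Given a PTAS for $\mathrm{Budget}(\mathcal C)$, run it with sizes $a_i$ and each of the budgets $0,\varepsilon b,\dots,\lceil1/\varepsilon\rceil\varepsilon b$. One of the outputs satisfies (2).

Given an algorithm for $\mathrm{Exact}(\mathcal C)$, define
$$\hat p_i=\Bigl\lfloor \frac{np_i}{\varepsilon p_{i_0}}\Bigr\rfloor,\qquad\hat a_i=\Bigl\lceil\frac{na_i}{\varepsilon b}\Bigr\rceil,\qquad v_i=\hat p_i+(1+\hat p(X))\,\hat a_i.$$
These integers are polynomial in $n/\varepsilon$, and $v(T)$ determines both $\hat p(T)$ and $\hat a(T)$. Try all targets. The set returned for the target $v(S')$ satisfies (2).

**From an FPTAS to $\mathrm{Exact}(\mathcal C)$.** Given weights $v$ and a target $k\ge1$, discard the elements of weight zero. Set $p_i=v_i$ and $a_i=v_i/(2k)$. Then
$$g(S)=\frac{k^2-(v(S)-k)^2}{2k}.$$
An FPTAS with $\varepsilon=1/(2k^2)$ finds a set of weight $k$ whenever one exists.

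**From a PTAS to $\mathrm{Budget}(\mathcal C)$.** Consider profits $p$, sizes $w$ and a budget $W$. Let $O$ be an optimal solution, with profit $P$. Fix $\eta\le1/100$ with $1/\eta$ an integer. If $|O|\le1/\eta$, we find $O$ by enumeration.

Otherwise, guess the set $K$ of the $1/\eta$ most profitable elements of $O$, and let $W'=W-w(K)$. Pass to the minor on
$$X=\{i\notin K:\ 0<p_i\le\min\nolimits_{j\in K}p_j,\ \ w_i\le W'\}.$$
Each element of $X$ has profit at most $\eta P$. Let $O'=O\cap X$. If $O'$ is empty, then $K$ is optimal. Otherwise, guess $Q$ from a geometric grid so that $Q\le p(O')\le(1+\eta^2)Q$, and set
$$a_i=\frac{p_i}{2Q}+\eta\,\frac{w_i}{W'},$$
reading $0/0$ as $0$. For a set $T$, write $x=p(T)/Q$ and $y=w(T)/W'$. Then
$$g(T)/Q=\tfrac12-\tfrac12(x-1)^2-\eta xy.$$

This is always at most $1/2$, and for $O'$ it is at least $\frac12-\eta-\frac12\eta^2$. Hence a $(1-\eta^2)$-approximate team $T$ satisfies
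$$\tfrac12(x-1)^2+\eta xy\le\eta+\eta^2.$$
It follows that $x\ge1-2\sqrt\eta$ and $y\le(1+\eta)/(1-2\sqrt\eta)\le1+3\sqrt\eta$.

Remove elements from $T$ in increasing order of $p_i/w_i$ until its size is at most $W'$. The removed elements, other than the last, make up at most a $3\sqrt\eta$ fraction of $w(T)$. They have the lowest densities, so they make up at most the same fraction of $p(T)$. The last one has profit at most $\eta P$. Adding $K$ gives a feasible solution of profit $(1-O(\sqrt\eta))P$.

All four reductions access the constraint only through minors and membership tests. They remain valid for randomized subroutines after amplification. ∎

**Corollary 10.** *Under a matching constraint, MA contract design has a randomized FPTAS. It has a deterministic FPTAS if and only if Exact Matching is in P. Under a matroid constraint given by an oracle, it has a PTAS but no FPTAS.*

*Proof.* Exact Matching asks for a perfect matching with exactly $k$ red edges. It is polynomially equivalent to exact-weight perfect matching with unary weights [24], and has a randomized polynomial-time algorithm [23].

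To drop the requirement that the matching be perfect, add a weight-zero copy of the graph and join each vertex to its copy by a weight-zero edge. Conversely, in a graph with $\nu$ vertices, give red edges weight $\nu+1$ and the others weight $\nu$. For $k\le\nu/2$, only perfect matchings with $k$ red edges have weight $\nu^2/2+k$. So $\mathrm{Exact}$ for matchings is equivalent to Exact Matching.

For matroids, $\mathrm{Budget}$ has a PTAS [1]. Finding a basis of prescribed weight has no pseudo-polynomial oracle algorithm, even with randomization [6]. That problem reduces to $\mathrm{Exact}$ by adding $v([n])+1$ to every weight. Now apply Theorem 3. ∎

## 7 The Loss of Black-Box Reductions

### 7.1 The Reduction

*Proof of Theorem 4, part 1.* Fix a small $\delta>0$, and guess
$$K=\{i_0\}\cup\{i\in S^*:a_i>\delta\gamma\}.$$
By Lemma 9, $|K|\le1+2/\delta$. Let $b=1-a(K)\ge\gamma$ and $\bar a_i=a_i/b$. Every agent of $S^*\setminus K$ has $\bar a_i\le\delta$. With $P=p(S^*)$ and $A=\bar a(S^*\setminus K)$, we have $g(S^*)=b(1-A)P$.

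Define
$$\mu^*=\frac{4\rho P}{1+4\rho A},\qquad\text{so that}\qquad\rho(P-\mu^*A)=\frac{\mu^*}4.$$
Guess $\mu\in[(1-\delta)\mu^*,\mu^*]$ from a geometric grid on $[\frac45\rho\min_ip_i,\ 4p([n])]$. Run the given algorithm with weights $p_i-\mu\bar a_i$ on the minor defined by $K$ and
$$X=\{i\notin K:\bar a_i\le\delta,\ p_i\ge\mu\bar a_i\}.$$
The set $S^*\cap X$ has weight at least $p(S^*\setminus K)-\mu A$. So the output $T$, with $x=\bar a(T)$, satisfies
$$p(K)+p(T)\ge\rho(P-\mu A)+\mu x\ge\mu/4+\mu x.$$

If $x\le1/2$, then $g(K\cup T)\ge b(1-x)(1+4x)\mu/4\ge b\mu/4$.

If $x>1/2$, take $T'\subseteq T$ with $\bar a(T')\in[\frac12-\delta,\frac12]$. Every element of $X$ has $p_i\ge\mu\bar a_i$, so $g(K\cup T')\ge b(1-2\delta)\mu/4$.

In both cases the approximation ratio is at least
$$(1-3\delta)\,\frac{\rho}{(1+4\rho A)(1-A)}.$$
Over $A\in[0,1]$, the denominator has maximum $1$ if $\rho\le1/4$, and $(1+4\rho)^2/(16\rho)$ otherwise. The ratio is thus at least $(1-3\delta)\varphi(\rho)$. Returning the best team over all guesses takes polynomial time for fixed $\delta$. ∎

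### 7.2 A Matching Lower Bound

A *black-box reduction* knows $p$ and $a$, and accesses $\mathcal V$ by two kinds of queries. It may test membership. It may also specify a minor and nonnegative weights, and receive a $\rho$-approximate solution, or a report that its set $K$ is infeasible. It must succeed for every valid oracle.

*Proof of Theorem 4, part 2.* Fix $\eta\in(0,1/2)$ and let $N$ be large. Put
$$\theta=\eta/8,\quad t=\lceil\sqrt N\rceil,\quad\ell=\lceil(1+\eta)\theta N\rceil,\quad\ell'=\lceil(1+\eta)\rho\ell\rceil.$$

**The instance.** There are two groups, $L$ and $R$, of $N$ agents each. Agents in $L$ have $p_i=1/(4\rho\theta N)$ and $a_i=0$. Agents in $R$ have $p_i=a_i=2/(\theta N)$.

Let $\mathcal V_0$ consist of the sets $S$ such that either

- $|S\cap L|\le2t$, or
- $|S\cap R|\le2t$ and $|S\cap L|\le\ell'+2t$.

Let $Y$ contain each agent independently with probability $\theta$. The actual constraint is $\mathcal V_Y=\mathcal V_0\cup2^Y$.

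Sets of the first kind have value at most $1/4+o(1)$, and sets of the second kind have value at most $(1+\eta)^2/4+o(1)$. Except with probability $2^{-\Omega(N)}$, both $|Y\cap L|$ and $|Y\cap R|$ lie in $(1\pm\eta)\theta N$. In that event, taking $Y\cap L$ with a suitable part of $Y\cap R$ gives value at least
$$\max_{x\in[0,1]}(1-x)\Bigl(\frac{1-\eta}{4\rho}+x\Bigr)-o(1)\ \ge\ \frac{1-\eta}{4\varphi(\rho)}-o(1).$$

**The oracle.** It gives a canonical exact answer for $\mathcal V_0$ whenever that answer is valid for $\mathcal V_Y$, and an exact answer for $\mathcal V_Y$ otherwise. We claim that for any fixed query, the answer for $\mathcal V_0$ is valid except with probability $2^{-\Omega(t)}$.

A fixed set of more than $t$ agents lies inside $Y$ with probability at most $\theta^t$. This proves the claim for membership queries. It also proves it for minors with $|K|>t$, since $K\not\subseteq Y$ makes the two minors equal.

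Now let $|K|\le t$, and extend the query's weights $\omega$ by zero outside $X$. Sort each group by decreasing weight. Let $H$ consist of the first $t$ agents of each group. Let $\Lambda$ be the weight of the next $\ell'$ agents of $L$, and let $\Gamma=\omega(R\setminus H)$. The minor of $\mathcal V_0$ contains a set of weight $\omega(H)+\max\{\Lambda,\Gamma\}$.

Let $Y_j$ count the members of $Y$ among the first $j$ agents of a group. Since $\mathbb E[2^{Y_j}]\le e^{\theta j}$, Markov's inequality gives $\Pr[Y_j\ge2\theta j+t/2]\le2^{-t/2}$. So, except with probability $2^{-\Omega(t)}$, both groups satisfy
$$Y_j\le\min\{j,t\}+2\theta\max\{j-t,0\}\qquad\text{for all }j,$$
and also $|Y\cap L|\le\ell$.

Because the weights are sorted, bounds on prefix counts imply the corresponding bounds on weights, by summation by parts. Using $2\theta\le\frac1{(1+\eta)\rho}$ and $\ell\le\frac{\ell'}{(1+\eta)\rho}$, we obtain
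$$\omega(Y\cap R)\le\omega(H\cap R)+2\theta\,\Gamma,\qquad\omega(Y\cap L)\le\omega(H\cap L)+\frac{\Lambda}{(1+\eta)\rho}.$$
As $\frac1{1+\eta}+2\theta\le1$, it follows that $\rho\,\omega(Y)\le\omega(H)+\max\{\Lambda,\Gamma\}$. The optimum for $\mathcal V_0$ is therefore a valid $\rho$-approximation, which proves the claim.

**Conclusion.** Fix the reduction's random bits and run it on $\mathcal V_0$. This fixes its $2^{o(t)}$ queries and its output. With probability $1-o(1)$ over $Y$, it receives the same answers on $\mathcal V_Y$, and its output is either infeasible or in $\mathcal V_0$. Its ratio is then at most $\varphi(\rho)(1+\eta)^2/(1-\eta)+o(1)$. Average over the random bits and take $\eta$ small. ∎

### 7.3 Bipartite Conflicts

We use the following result of Manurangsi [22], stated for the bipartite complement of his graph. Assume the Small Set Expansion Hypothesis. Then for every $\delta>0$, given a bipartite graph with sides $L,R$ of size $N$, it is NP-hard to distinguish between these cases:

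- **Yes:** some independent set has at least $(1/2-\delta)N$ vertices on each side.
- **No:** no independent set has at least $\delta N$ vertices on each side.

*Proof of Theorem 4, part 3.* Fix a large integer $t$ and a small $\eta>0$, and take $\delta=\eta/(t3^t)$. Form the bipartite graph on $L^t$ and $R^t$ in which two tuples conflict when they are adjacent in every coordinate. Agents in $L^t$ have $p_i=1/(4N^t)$ and $a_i=0$. Agents in $R^t$ have $p_i=a_i=(3/N)^t$.

In the Yes case, let $A\subseteq L$ and $B\subseteq R$ be the two sides of the independent set. Each has density at least $1/3$. The tuples of $L^t$ with some coordinate in $A$ have no conflict with $B^t$, and $a(B^t)\ge1$. Take all the former, and a part of $B^t$ with total share $3/8-o(1)$. The value is at least
$$\frac58\Bigl(\frac38+\frac{1-(2/3)^t}4\Bigr)-o(1),$$
which approaches $25/64$ for large $t$.

In the No case, we claim that every $Y\subseteq R^t$ of density at least $t\delta$ has a neighborhood of density at least $1-t\delta$. For $t=1$ this is the No condition.

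For $t>1$, let $D$ be the set of $r\in R$ whose fiber $\{y:(r,y)\in Y\}$ has density at least $(t-1)\delta$. Then $D$ has density at least $\delta$, so at least a $1-\delta$ fraction of $L$ has a neighbor in $D$. By induction, above each such vertex the neighborhood of $Y$ has density at least $1-(t-1)\delta$. This proves the claim.

So every feasible team has density at most $t\delta$ on one of the two sides. If that side is $R^t$, the team's total reward is at most $1/4+\eta$. If it is $L^t$, the team's value is at most $\max_x(1-x)(x+\eta)\le1/4+\eta$. The ratio between the two cases approaches $(1/4)/(25/64)=16/25$. ∎

## 8 Discussion

The constraints of [8] are ones for which delegation leaves approximability intact. This is not a general phenomenon. For teams, a PTAS survives exactly when the problem can absorb one more budget, and an FPTAS survives exactly when its exact version is tractable. For a single agent, exact design can be a full quantifier harder than the underlying problem. That hardness lives at exponentially fine precision, as Theorem 2 shows it must when best responses are easy.

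Several questions remain.

- Does budgeted matching have an FPTAS? Our results do not decide this.
- Which polynomial-time solvable constraints admit polynomial-time exact SA design? Theorem 1 excludes bipartite conflicts unless P = NP, but gives no characterization.
- Can the hardness threshold $16/25$ for bipartite conflicts be proved from $\mathrm P\ne\mathrm{NP}$ alone?
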